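\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\wtr}{{\widetilde r'}}
\newcommand{\wtq}{{\widetilde q'}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Time-space inhomogeneous Strichartz estimates]
{A short proof of the time-space inhomogeneous Strichartz estimates
of Lee and Seo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inhomogeneous Strichartz estimates in
$L^r_xL^q_t$, $n\ge3$, due to Lee and Seo, in the whole of their range.
The proof uses complex powers of the Schr\"odinger operator and van der
Corput's lemma. It needs no dyadic decomposition, real interpolation,
restriction theorem or earlier Strichartz estimate.
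\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the Schr\"odinger equation
\[
iu_t+\Delta u=F\quad\text{in }\R^n\times\R,\qquad u(\cdot,0)=f.
\]
Writing $e^{it\Delta}$ for the Fourier multiplier $e^{-it|\xi|^2}$, whose
kernel is $(4\pi it)^{-n/2}e^{i|x|^2/4t}$, we have Duhamel's formula
\[
u(t)=e^{it\Delta}f-i\int_0^te^{i(t-s)\Delta}F(s)\,ds.
\]
For $f\in L^2$ the $L^q_tL^r_x$ bounds on the first term are completely
known (\cite{Str,KT}; see \cite{Ha} for a recent proof of the endpoint).
The second term satisfies more estimates than these bounds suggest. A
large family of such estimates was found by Foschi \cite{F2} and Vilela
\cite{Vi}, following earlier work of Kato \cite{K} and others.

\subsection{Time-space estimates}
Our subject is the norm $L^r_xL^q_t$, in which one integrates in time
first. For homogeneous estimates in this norm we refer to \cite{LRV,Li}.
The inhomogeneous estimate
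\begin{equation}\label{inhomo}
\bigg\|\int_0^te^{i(t-s)\Delta}F(s)\,ds\bigg\|_{L^r_xL^q_t}
\le C\|F\|_{L^\wtr_xL^\wtq_t}
\end{equation}
was studied by Lee and Seo \cite{LS}, after Foschi \cite{F} had treated
the case in which $s$ and $t$ lie in separated unit intervals. The purpose
of this note is to give a simpler proof of the main theorem of \cite{LS}.

\subsubsection*{\textbf{Necessary conditions}}
Parabolic dilations show that \eqref{inhomo} forces
\begin{equation}\label{scale}
\frac1\wtq-\frac1q+\frac n2\Big(\frac1\wtr-\frac1r\Big)=1.
\end{equation}
For $n\ge3$ we keep the names which \cite{LS} gives to the following
points of the $(1/\wtr,1/r)$-plane:
\begin{gather*}
B=\Big(\frac{n+3}{2(n+2)},\frac{n-1}{2(n+2)}\Big),\qquad
P=\Big(\frac{n+2}{2(n+1)},\frac{n^2}{2(n+1)(n+2)}\Big),\\
Q=\Big(\frac{n+2}{2(n+1)},\frac{n-2}{2(n+1)}\Big),\qquad
R=\Big(\frac{n+1}{2n},\frac{n-3}{2n}\Big),\\
S=\Big(\frac n{2(n-1)},\frac{(n-2)^2}{2n(n-1)}\Big).
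\end{gather*}
The point dual to $(a,b)$ is $(a,b)'=(1-b,1-a)$. The counterexamples of
\cite{LS} confine $(1/\wtr,1/r)$ to the closed trapezoid $BRR'B'$ and
exclude $R$ and $R'$.

\subsubsection*{\textbf{Sufficiency part}}
As in \cite{LS}, we work with the estimate
\begin{equation}\label{stro}
\|TF\|_{L^r_xL^q_t}\le C\|F\|_{L^\wtr_xL^\wtq_t},\qquad
TF(t)=\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds,
\end{equation}
from which \eqref{inhomo} follows by truncating $F$ and reversing time.

\begin{thm}[{Lee and Seo \cite[Theorem 1.1]{LS}}]\label{main}
Let $n\ge3$. Suppose that $(1/\wtr,1/r)$ lies in the interior of the
hexagon $PQRR'Q'P'$, or on one of its open sides $(P,P')$ and $(R,R')$.
Then there are $q$ and $\wtq$ for which \eqref{stro} is valid.
\end{thm}

The proof in \cite{LS} takes the estimates in the smaller hexagon
$PQSS'Q'P'$ from the theorem of Foschi and Vilela. For the two remaining
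triangles it decomposes $T$ dyadically in time and in frequency, applies
the Tomas--Stein theorem and the endpoint estimate of \cite{KT}, and sums
each decomposition by Bourgain's lemma and real interpolation. One could
instead deduce the side $(R,R')$ from the uniform resolvent estimate of
Kenig, Ruiz and Sogge \cite{KRS} and interpolate with \cite{F2,Vi}, but
the work would then be done in those papers.

We use none of these results. We embed a damped version of $T$ in the
family $J^z=(1+\partial_t-i\Delta)^{-z}$ and consider all exponents for
which $J^z$ is bounded when $\re z$ is the order dictated by scaling.
These exponents form a convex set. Two of its points are immediate, a
one-dimensional oscillatory integral gives a triangle of them, and a
$TT^*$ argument gives two segments. The theorem is then read off from the
slice $\re z=1$. Since every bound is at the scaling order from the start,
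there are no scales to sum.

The ingredients have well-known sources. Analytic families of this kind
go back to Stein and Strichartz \cite{St1,Str}; see also \cite{KRS,KS},
and \cite{O,H} for non-dual estimates for the wave equation. The $TT^*$
argument is that of Tomas \cite{To}, and the use of an $L^2$ estimate to
leave the line of duality is familiar from resolvent bounds
(\emph{cf.}~\cite{G}). In Proposition~\ref{osc} we freeze the space
variables, use the oscillation in time, and finish by fractional
integration in space. This is Foschi's method for separated time
intervals \cite[Section 6]{F}. Finally, it was Lee and Seo who treated $T$
in these norms as a multiplier of negative order, and our points $Y,Z,D$
below lie over the vertices of the triangle in which they estimate the
dyadic pieces of $T$. What we add is the observation that, with complex
powers in place of dyadic pieces, Foschi's method and the two immediate
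bounds generate everything that is needed.

Section~\ref{prelim} contains the bounds for $J^z$, and
Section~\ref{proof} completes the proof of Theorem~\ref{main}.
Section~\ref{time} is a supplement, in which we recover the explicit range
of $q,\wtq$ that \cite{LS} records after the theorem. We do not revisit the
counterexamples or the separate one-dimensional result of \cite{LS}.

In what follows $n\ge3$, and constants $C$ depend only on $n$ and the
exponents. The inner product of $L^2(\R^{n+1})$ is
$\langle\cdot,\cdot\rangle$. A \emph{step function} is a finite linear
combination of characteristic functions $\chi_E$ of bounded axis-parallel
boxes $E\subset\R^{n+1}$.

\section{Preliminaries}\label{prelim}

We record the exponents by the vector
\[
v=(\alpha,\beta,\gamma,\delta)
=\Big(\frac1\wtr-\frac12,\ \frac12-\frac1r,\
\frac1\wtq-\frac12,\ \frac12-\frac1q\Big),
\]
always with $\alpha,\beta\in[0,\frac12]$,
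$\gamma,\delta\in(-\frac12,\frac12]$ and $\gamma+\delta\ge0$. Put
\[
v'=(\beta,\alpha,\delta,\gamma),\qquad
\sigma(v)=\frac n2(\alpha+\beta)+\gamma+\delta,
\]
so that \eqref{scale} reads $\sigma(v)=1$. For an operator $U$ on
$L^2(\R^{n+1})$, let $\|U\|_v$ be the least constant such that
\[
|\langle UF,G\rangle|\le
\|U\|_v\,\|F\|_{L^\wtr_xL^\wtq_t}\|G\|_{L^{r'}_xL^{q'}_t}
\]
for all step functions $F,G$. We need three classical facts.

\smallskip
\noindent(I) \emph{Stein's interpolation theorem for mixed norms}
\cite{St1,BP}. Suppose that, for all step functions $F,G$, the function
$\langle U_\zeta F,G\rangle$ is bounded and continuous on the strip
$0\le\re\zeta\le1$ and analytic inside it. Write
$v_\zeta=(1-\zeta)v_0+\zeta v_1$. If $\|U_\zeta\|_{v_j}\le M$ for
$\re\zeta=j$, $j=0,1$, then $\|U_\theta\|_{v_\theta}\le M$ for
$0<\theta<1$.\footnote{This is the three lines theorem for
$\langle U_\zeta F_\zeta,G_{\bar\zeta}\rangle$. Here $F,G$ have norm one
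for the exponents $v_\theta$, $f(x)$ is the inner norm of $F(x,\cdot)$,
$F_\zeta=\frac F{|F|}(|F|/f)^{(1+2\gamma_\zeta)/(1+2\gamma_\theta)}
f^{(1+2\alpha_\zeta)/(1+2\alpha_\theta)}$ where $F\ne0$, and $F_\zeta=0$
elsewhere. The function $G_\zeta$ is defined likewise with $\beta,\delta$.}

\smallskip
\noindent(II) \emph{Van der Corput's lemma} \cite[Chapter VIII]{St2}. If
$\phi$ is real and smooth and $\phi''\ge\kappa>0$ on a compact interval
$I$, then $|\int_Ie^{i\phi}|\le C\kappa^{-1/2}$ with an absolute constant.

\smallskip
\noindent(III) \emph{The Hardy--Littlewood--Sobolev inequality}
\cite[Chapter VIII]{St2}. Convolution with $|x|^{-\mu}$ is bounded from
$L^p(\R^n)$ to $L^r(\R^n)$ if $1<p<r<\infty$ and $\mu=n(1-1/p+1/r)$.

\smallskip
For $\re z\ge0$ define $J^z$ on $L^2(\R^{n+1})$ by
\[
\widehat{J^zF}(\xi,\tau)=\omega^{-z}\widehat F(\xi,\tau),\qquad
\omega=1+i(\tau+|\xi|^2),
\]
using the principal branch. Since $|\arg\omega|<\pi/2$ and $|\omega|\ge1$,
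\begin{equation}\label{mult}
|\omega^{-z}|\le e^{\pi|z|/2}|\omega|^{-\re z}\le e^{\pi|z|/2}.
\end{equation}
In particular $\langle J^zF,G\rangle$ is continuous for $\re z\ge0$ and
analytic for $\re z>0$. In the open half-plane the formula
$\Gamma(z)\omega^{-z}=\int_0^\infty s^{z-1}e^{-s\omega}ds$ gives
\begin{equation}\label{rep}
J^zF(t)=\frac1{\Gamma(z)}\int_0^\infty
s^{z-1}e^{-s}e^{is\Delta}F(t-s)\,ds.
\end{equation}
Hence, for $\re z>0$, the operator $J^z$ is the limit in the $L^2$
operator norm, as $\varepsilon\to0$, of convolution with
\begin{equation}\label{kernel}
\frac{(4\pi i)^{-n/2}}{\Gamma(z)}\,
\chi_{(\varepsilon,\infty)}(t)\,a(t)\,e^{i|x|^2/4t},\qquad
a(t)=t^{z-1-n/2}e^{-t}.
\end{equation}
By Stirling's formula, $|1/\Gamma(z)|\le Ce^{C|z|}$ on each vertical line.

Let $\E$ be the set of those $v$ for which there is a constant $C$ with
\[
\|J^z\|_v\le Ce^{C|z|}\qquad\text{whenever }\re z=\sigma(v).
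\]

\begin{lem}\label{convex}
The set $\E$ is convex and invariant under $v\mapsto v'$. It contains $0$
and $D=(\frac12,\frac12,\frac12,\frac12)$.
\end{lem}

\begin{proof}
Let $v_0,v_1\in\E$ and $\eta\in\R$. The family
$U_\zeta=e^{\zeta^2}J^{\sigma(v_\zeta)+i\eta}$ satisfies the hypotheses of
(I) with $M=Ce^{C|\eta|}$, by \eqref{mult} and the definition of $\E$.
Thus $v_\theta\in\E$. The symmetry follows from
$\langle J^zF,G\rangle=\langle J^zG^\#,F^\#\rangle$, where
$F^\#(x,t)=\overline{F(-x,-t)}$. Plancherel's theorem and \eqref{mult}
give $0\in\E$. If $\re z=\sigma(D)=\frac n2+1$, then $|a|\le1$, so the
kernel \eqref{kernel} is bounded by $Ce^{C|z|}$. This is the
$L^1\to L^\infty$ estimate which says that $D\in\E$.
\end{proof}

\begin{prop}\label{osc}
If $\alpha,\beta<\frac12$ and $\alpha+\beta>1-\frac1n$, then
$(\alpha,\beta,0,0)\in\E$.
\end{prop}

\begin{proof}
Put $\mu=n(1-\alpha-\beta)\in(0,1)$. The relevant line is
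$\re z=(n-\mu)/2$, and on it
\begin{equation}\label{amp}
|a'(\rho)|\le C(1+|z|)\rho^{-2-\mu/2},\qquad \rho>0.
\end{equation}
Fix $x\ne0$. For $\rho>\varepsilon$ let $A_\rho$ be convolution on $\R$
with $\chi_{(\varepsilon,\rho)}(t)e^{i|x|^2/4t}$. Its multiplier is
\[
\int_\varepsilon^\rho e^{i(|x|^2/4t-t\tau)}\,dt,
\]
and the phase has second derivative $|x|^2/2t^3\ge|x|^2/2\rho^3$. The
trivial bound and (II) therefore give
\begin{equation}\label{vdc}
\|A_\rho\|_{L^2\to L^2}\le C\rho\min\big(1,\rho^{1/2}/|x|\big).
\end{equation}
Since $a(t)=-\int_t^\infty a'(\rho)d\rho$, convolution in $t$ with
$\chi_{(\varepsilon,\infty)}(t)a(t)e^{i|x|^2/4t}$ is the operator
$-\int_\varepsilon^\infty a'(\rho)A_\rho\,d\rho$. By \eqref{amp} and
\eqref{vdc}, its norm on $L^2(\R)$ is at most
\begin{equation}\label{int}
C(1+|z|)\int_0^\infty\rho^{-1-\mu/2}
\min\big(1,\rho^{1/2}/|x|\big)\,d\rho\le C(1+|z|)|x|^{-\mu},
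\end{equation}
because $0<\mu<1$. This is uniform in $\varepsilon$, so \eqref{kernel}
yields
\[
|\langle J^zF,G\rangle|\le Ce^{C|z|}\iint
\frac{\|F(y,\cdot)\|_{L^2_t}\|G(x,\cdot)\|_{L^2_t}}{|x-y|^\mu}\,dy\,dx.
\]
Now apply (III) with $p=\wtr$.
\end{proof}

\begin{lem}\label{half}
Let $w=(0,\beta,0,\delta)$ and $\sigma(w)<\frac12$. If $w+w'\in\E$, then
$w\in\E$.
\end{lem}

\begin{proof}
Put $b=\sigma(w+w')=2\sigma(w)\in[0,1)$ and let $\re z=b/2$. As
$|\arg\omega|<\pi/2$, we have
$\re\omega^{-b}\ge\cos(\pi b/2)|\omega|^{-b}$. Thus
$|\omega^{-z}|^2\le Ce^{\pi|z|}\re\omega^{-b}$ by \eqref{mult}.
Plancherel's theorem and the hypothesis on
$w+w'=(\beta,\beta,\delta,\delta)$ give
\[
\|(J^z)^*G\|_2^2\le Ce^{\pi|z|}\re\langle J^bG,G\rangle
\le Ce^{\pi|z|}\|G\|_{L^{r'}_xL^{q'}_t}^2 .
\]
The lemma follows from
$|\langle J^zF,G\rangle|\le\|F\|_2\|(J^z)^*G\|_2$.
\end{proof}

\section{Sufficiency part: Proof of Theorem \ref{main}}\label{proof}

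We first check that \emph{\eqref{stro} holds for every $v\in\E$ with
$\sigma(v)=1$}. For step functions $F,G$ the function
$h(s)=\langle e^{is\Delta}F(\cdot-s),G\rangle$ is bounded and compactly
supported. Apply $\|J^1\|_v\le C$ to $F(Lx,L^2t)$ and $G(Lx,L^2t)$, and
use \eqref{rep}. The left side acquires the factor $L^{-n-4}$ and the
right side the equal factor $L^{-n-2-2\sigma(v)}$. What remains is
\[
\Big|\int_0^\infty e^{-s/L^2}h(s)\,ds\Big|
\le C\|F\|_{L^\wtr_xL^\wtq_t}\|G\|_{L^{r'}_xL^{q'}_t}.
\]
As $L\to\infty$ the integral tends to $\langle TF,G\rangle$, and
\eqref{stro} follows by duality and density.

From now on we describe the points of the hexagon by their coordinates
$(\alpha,\beta)$. Passing to the dual point then interchanges $\alpha$ and
$\beta$. Let $\mathcal G$ be the projection of $\{v\in\E:\sigma(v)=1\}$ to
the $(\alpha,\beta)$-plane. By Lemma~\ref{convex} it is convex and
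symmetric. We must show that it contains the open hexagon and the sides
$(P,P')$ and $(R,R')$. Set
\begin{gather*}
X=\Big(0,\frac1{n+2},0,\frac1{n+2}\Big),\qquad
Y=\Big(0,\frac1n,0,0\Big),\\
Z=\Big(\frac12-\frac1n,\frac12,0,0\Big),\qquad
W=\Big(\frac12-\frac1{4n},\frac12-\frac1{4n},0,0\Big),
\end{gather*}
and $Z_\lambda=\lambda Z+(1-\lambda)W$. For $0\le\lambda\le1$ we have
\begin{equation}\label{orders}
\sigma(X)=\sigma(Y)=\frac12,\quad \sigma(D)=\frac{n+2}2,\quad
\sigma(Z_\lambda)\ge\sigma(Z)=\frac{n-1}2\ge1.
\end{equation}

Let $0<\lambda<1$. Proposition~\ref{osc} gives $W,Z_\lambda\in\E$. Since
$\lambda(X+X')\in[0,D]$ and $\lambda(Y+Y')\in[0,W]$, Lemmas~\ref{convex}
and \ref{half} give $\lambda X,\lambda Y\in\E$. Hence $\E$ contains the
three segments
\[
[\lambda X,D],\qquad[\lambda Y,D],\qquad[\lambda Y,Z_\lambda].
\]
By \eqref{orders}, each of them meets the hyperplane $\sigma=1$ in exactly
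one point. As $\lambda\to1$, these points converge respectively to
\[
\frac{nX+D}{n+1},\qquad\frac{nY+D}{n+1},\qquad\frac{(n-3)Y+Z}{n-2}.
\]
Their projections $P_\lambda,Q_\lambda,R_\lambda\in\mathcal G$ therefore
converge to
\[
\Big(\frac1{2(n+1)},\frac{3n+2}{2(n+1)(n+2)}\Big),\quad
\Big(\frac1{2(n+1)},\frac3{2(n+1)}\Big),\quad
\Big(\frac1{2n},\frac3{2n}\Big),
\]
and these are exactly $P$, $Q$ and $R$. So the closure of $\mathcal G$
contains all six vertices. Being convex, $\mathcal G$ contains the
interior of the hexagon.

It remains to treat the two sides. On $[\lambda X,D]$ we have
$\gamma+\delta=\alpha+\beta$, so $P_\lambda$ lies on the line
$\alpha+\beta=\frac2{n+2}$ through $P$ and $P'$. On
$[\lambda Y,Z_\lambda]$ we have $\gamma=\delta=0$, so $R_\lambda$ lies on
the line $\alpha+\beta=\frac2n$ through $R$ and $R'$. Consequently the
segments $[P_\lambda,P_\lambda']$ and $[R_\lambda,R_\lambda']$, which lie
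in $\mathcal G$, cover $(P,P')$ and $(R,R')$ as $\lambda\to1$.
Theorem~\ref{main} is proved. \qed

\section{The time exponents}\label{time}

The next statement and its dual contain the range of $q,\wtq$ given in
\cite{LS} for the triangles $QRS$ and $Q'R'S'$.

\begin{prop}
Let $(1/\wtr,1/r)$ lie in the closed triangle $QRS$ but not on $[Q,R]$.
Then \eqref{stro} holds whenever \eqref{scale} is satisfied and
\[
\wtq\le q,\qquad \frac1q<n\Big(\frac1\wtr-\frac12\Big),\qquad
\frac1\wtq>1-n\Big(\frac1\wtr-\frac12\Big).
\]
\end{prop}

\begin{proof}
For a vector $v$ write $\mu=n(1-\alpha-\beta)$ and
$m=\max(\gamma,\delta)\ge0$. We first extend Proposition~\ref{osc} by
showing that
\begin{equation}\label{ext}
v\in\E\qquad\text{if}\quad \alpha,\beta<\tfrac12
\quad\text{and}\quad\mu+2m<1.
\end{equation}
We may assume $m>0$. By Young's inequality, $A_\rho$ has norm at most
$\rho^{1-(\gamma+\delta)/2m}$ for the time exponents corresponding to
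$(\gamma/2m,\delta/2m)$. Riesz--Thorin interpolation with \eqref{vdc}
gives
\[
\|A_\rho\|_{L^\wtq\to L^q}\le
C\rho^{1-\gamma-\delta}\min\big(1,\rho^{1/2}/|x|\big)^{1-2m}.
\]
On the line $\re z=\sigma(v)$ the bound \eqref{amp} has the extra factor
$\rho^{\gamma+\delta}$. So the only change in \eqref{int} is that the
minimum is raised to the power $1-2m$. Since $0<\mu<1-2m$, the bound
there persists, and (III) gives \eqref{ext}.

Now let $v$ be as in the proposition. Then $\sigma(v)=1$,
$\gamma+\delta\ge0$ and $\min(\gamma,\delta)>\frac12-n\alpha$, whence
\begin{equation}\label{mbound}
2m=2-n(\alpha+\beta)-2\min(\gamma,\delta)<1-n(\beta-\alpha).
\end{equation}
The line $QS$ is $n\beta-1=(n-2)\alpha$. In our region
$n\beta-1\ge(n-2)\alpha>0$ and $\beta<\frac3{2n}\le\frac12$. Thus
$\theta_0=2(n\beta-1)/(n-2)$ satisfies $2\alpha\le\theta_0<1$. Define
$v_1$ by
\[
v=\theta v_1+(1-\theta)\lambda Y.
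\]
For $(\theta,\lambda)=(\theta_0,1)$ we get
$v_1=(\alpha/\theta_0,\frac12,\gamma/\theta_0,\delta/\theta_0)$, and the
last inequality of \eqref{ext} for $v_1$ is equivalent to \eqref{mbound}.
Increasing $\theta$ slightly preserves this inequality and makes the first
two coordinates of $v_1$ less than $\frac12$. All three strict
inequalities survive if we then take $\lambda<1$ close to $1$. For this
choice $v_1$ and $\lambda Y$ belong to $\E$. Hence $v\in\E$, and
\eqref{stro} follows as in Section~\ref{proof}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^p$, with mixed
norm}, Duke Math. J. 28 (1961), 301--324.

\bibitem{F} D. Foschi, \emph{Some remarks on the $L^p$--$L^q$ boundedness
of trigonometric sums and oscillatory integrals}, Commun. Pure Appl. Anal.
4 (2005), 569--588; arXiv:math/0311186.

\bibitem{F2} D. Foschi, \emph{Inhomogeneous Strichartz estimates},
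J. Hyperbolic Differ. Equ. 2 (2005), 1--24.

\bibitem{G} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the
Ginzburg--Landau equation}, Math. Ann. 328 (2004), 1--25.

\bibitem{Ha} S. Hadama, \emph{An alternative proof of the Keel--Tao
endpoint Strichartz estimates}, arXiv:2610.40434.

\bibitem{H} J. Harmse, \emph{On Lebesgue space estimates for the wave
equation}, Indiana Univ. Math. J. 39 (1990), 229--248.

\bibitem{K} T. Kato, \emph{An $L^{q,r}$-theory for nonlinear Schr\"odinger
equations}, Adv. Stud. Pure Math. 23 (1994), 223--238.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates},
Amer. J. Math. 120 (1998), 955--980.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev
inequalities and unique continuation for second order constant coefficient
differential operators}, Duke Math. J. 55 (1987), 329--347.

\bibitem{KS} C. E. Kenig and C. D. Sogge, \emph{A note on unique
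continuation for Schr\"odinger's operator}, Proc. Amer. Math. Soc. 103
(1988), 543--546.

\bibitem{LRV} S. Lee, K. M. Rogers and A. Vargas, \emph{An endpoint
space-time estimate for the Schr\"odinger equation}, Adv. Math. 226
(2011), 4266--4285.

\bibitem{LS} S. Lee and I. Seo, \emph{On inhomogeneous Strichartz
estimates for the Schr\"odinger equation}, Rev. Mat. Iberoam. 30 (2014),
711--726; arXiv:1209.2809.

\bibitem{Li} Z. Lin, \emph{Reversed mixed-norm space-time estimates for
the Schr\"odinger evolution}, arXiv:2612.04030.

\bibitem{O} D. M. Oberlin, \emph{Convolution estimates for some
distributions with singularities on the light cone}, Duke Math. J. 59
(1989), 747--757.

\bibitem{St1} E. M. Stein, \emph{Interpolation of linear operators},
Trans. Amer. Math. Soc. 83 (1956), 482--492.

\bibitem{St2} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press,
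1993.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms
to quadratic surfaces and decay of solutions of wave equations}, Duke
Math. J. 44 (1977), 705--714.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier
transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem{Vi} M. C. Vilela, \emph{Inhomogeneous Strichartz estimates for
the Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007),
2123--2136.

\end{thebibliography}

\end{document}
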